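# A short proof of the Correlated Agreement theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shnayder, Agarwal, Frongillo and Parkes proved that their Correlated Agreement (CA) mechanism is informed truthful in every world, and maximally strongly truthful among multi-task mechanisms that know only the signs of correlations. We prove this in about a page, using one identity and one sum over a finite group. The proof needs no reduction to deterministic strategies and no separate treatment of the obstructions to strong truthfulness. It also gives more: whenever CA is not strongly truthful, there is a world with the same signs in which no score matrix is. Their maximality and impossibility theorems thus become one statement. The same identity shortens the analysis of the detail-free mechanism.

## 1. Setting and statement

We use the model of [1]. On each task, two agents receive signals in $[n]=\{1,\dots,n\}$, where $n\ge2$. The signal pairs are independent across tasks, with common law $P$ and positive marginals $p,q$.

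We call $P$ a **world** if it is stochastically relevant: distinct signals of either agent give distinct conditional laws for the other's signal. A world is **exchangeable** if $P=P^\top$. Put

$$
\Delta=P-pq^\top,\qquad \sigma=\operatorname{Sign}\Delta,
$$

where $\operatorname{Sign}$ replaces positive entries by $1$ and all other entries by $0$. The rows and columns of $\Delta$ sum to zero, and stochastic relevance gives $\Delta\ne0$.

A **strategy** is a row-stochastic $n\times n$ matrix $F$, applied independently on each task. The entry $F_{ir}$ is the probability of reporting $r$ on signal $i$. Truth-telling is the identity $I$. A strategy is **uninformed** if all its rows are equal.

A **multi-task mechanism** is given by a real $n\times n$ score matrix $S$. Both agents receive the score of their reports on a shared bonus task, minus the score of their reports on two different penalty tasks.

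Under strategies $F,G$, the expected score given signals $(i,j)$ is $(FSG^\top)_{ij}$. The signals have law $P$ in the bonus term and $pq^\top$ in the penalty term. Writing $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$, the expected payment is therefore

$$
E_S(F,G)=\langle\Delta,FSG^\top\rangle=\langle F^\top\Delta G,S\rangle. \tag{1}
$$

**CA** is the mechanism with $S=\sigma$.

A profile $(F,G)$ **ties** if it earns the same as $(I,I)$. A mechanism is

- **proper** if neither agent gains by deviating alone from $(I,I)$;
- **informed truthful** if no profile earns more than $(I,I)$, and no profile containing an uninformed strategy ties;
- **strongly truthful** if no profile earns more than $(I,I)$, and in every tie $F=G$ is a permutation matrix.

The pattern $\sigma$ has **clustered signals** if it has two equal rows or two equal columns. It has **paired permutations** if $F\sigma=\sigma G$ for some permutation matrices $F\ne G$.

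Finally, call a world **similar to $P$** if its Delta matrix has the same positive and negative positions as $\Delta$, and it is exchangeable whenever $P$ is.

> **Theorem 1.** Let $P$ be a world.
>
> **(a)** CA is informed truthful and proper.
>
> Suppose now that $\Delta$ has no zero entry.
>
> **(b)** CA is strongly truthful if and only if $\sigma$ has neither clustered signals nor paired permutations.
>
> **(c)** If CA is not strongly truthful in $P$, then there is a world similar to $P$ in which no score matrix is strongly truthful. Moreover, there is a world similar to $P$ in which every score matrix that is strongly truthful in $P$ pays some profile strictly more than truth-telling.

Part (a) is the informed truthfulness theorem of [1, §5.1].

Parts (b) and (c) contain the maximality theorem of [1, §5.2], which also assumes that $\Delta$ has no zero entry. A mechanism that knows only the signs must use the same score matrix in all worlds similar to $P$. By (c), it cannot guarantee strong truthfulness for any sign pattern on which CA fails. If it is also informed truthful everywhere, the second sentence of (c) shows that it fails to be strongly truthful in $P$ itself.

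## 2. Previous proofs and what is new

**Informed truthfulness.** The proof in [1] first reduces to deterministic strategies by a convexity and extreme-point lemma, and then compares payments term by term. The extension in [4] uses the same comparison, and the recent treatment [5] still reduces to deterministic strategies. Kong and Schoenebeck [2] analyze CA through total-variation mutual information and data processing. Schoenebeck and Yu [3] recover it from the variational representation of divergences.

Part (a) thus already had a short proof, and the saving here is modest. We keep the termwise comparison of [1], which is the elementary fact behind the variational formula for total variation. We write it as an identity valid for mixed strategies. This removes the reduction lemma without bringing in any theory of divergences, and it identifies all ties.

**Maximality and impossibility.** The main simplification is here. The only earlier proofs I know are those of [1]. Zheng, Yu and Chen [6] study a related existence question, but for strict equilibrium rather than strong truthfulness.

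In [1], maximality takes two lemmas, one for each obstruction. These are followed by separate contradiction arguments for equal rows, equal columns and paired permutations, each comparing $P$ with a relabelled world. A further theorem shows that some symmetric world admits no strongly truthful score matrix. It is proved by combining inequalities from three strategy profiles in nine unknown scores.

We observe that clustering is a special case of paired permutations. We then *add up* all the sign-preserving relabellings of $\Delta$. In the resulting world the obstructing profile ties under every score matrix, which proves both theorems at once. Summing over a group is classical, and the use of relabelled worlds is due to [1]. To my knowledge, this application and statement (c) are new.

The construction also preserves exchangeability. The model of [1] assumes exchangeability, but the relabelled worlds in its maximality proof need not have it. Theorem 1 holds with or without that assumption.

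## 3. Proof of Theorem 1

Let $V=\langle\Delta,\sigma\rangle$ be the truthful payment under CA. It is the sum of the positive entries of $\Delta$. Since $\Delta$ is nonzero and its entries sum to zero, $V>0$.

For every matrix $T$ with entries in $[0,1]$,

$$
V-\langle\Delta,T\rangle=\sum_{i,j}|\Delta_{ij}|\,|\sigma_{ij}-T_{ij}|, \tag{2}
$$

because $\sigma_{ij}-T_{ij}$ is nonnegative where $\Delta_{ij}>0$ and nonpositive elsewhere.

**(a)** Taking $T=F\sigma G^\top$ in (2) shows that no profile earns more than $V$. In particular, CA is proper. If $F$ or $G$ is uninformed, then $T$ has all rows equal or all columns equal. The zero row and column sums of $\Delta$ then give $\langle\Delta,T\rangle=0<V$.

**(b)** Since $\Delta$ has no zero entry, (2) shows that

$$
(F,G)\text{ ties}\iff F\sigma G^\top=\sigma. \tag{3}
$$

So paired permutations give a tie with $F\ne G$, and CA is not strongly truthful. Clustered signals give paired permutations: one agent swaps the two signals and the other is truthful.

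Conversely, suppose neither obstruction occurs and $(F,G)$ ties. By (3), row $i$ of $\sigma$ is an average of the rows of $\sigma G^\top$, with weights $F_{ir}$. An average of numbers in $[0,1]$ equals $0$ or $1$ only if every number with positive weight has that value. Hence

$$
F_{ir}>0\quad\Longrightarrow\quad \text{row } i \text{ of }\sigma=\text{row } r \text{ of }\sigma G^\top .
$$

The rows of $\sigma$ are distinct, so the $n$ rows of $F$ have disjoint nonempty supports in $[n]$. Thus $F$ is a permutation matrix. By transposition, so is $G$. Now (3) reads $F\sigma=\sigma G$, so $F=G$.

**(c)** Let $\Gamma$ be the group of pairs $(A,B)$ of permutation matrices with $A\sigma=\sigma B$, equivalently $A^\top\sigma B=\sigma$. By the proof of (b), it contains a pair $(F,G)$ with $F\ne G$. Set

$$
D=\sum_{(A,B)\in\Gamma}A^\top\Delta B .
$$

Right multiplication by $(F,G)$ permutes $\Gamma$, so $F^\top DG=D$.

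Every summand has zero row and column sums and the same signs as $\Delta$. Hence so do $D$ and $D-\Delta$, the latter being the nonempty sum over $\Gamma\setminus\{(I,I)\}$. If $P$ is exchangeable, then $(A,B)\in\Gamma$ implies $(B,A)\in\Gamma$, so both matrices are symmetric.

Each $X\in\{D,\,D-\Delta\}$ is a positive multiple of the Delta matrix of a world similar to $P$. To see this, choose a positive probability vector $u$ such that the numbers $X_{i1}/u_i$ are distinct and the numbers $X_{1j}/u_j$ are distinct. As $X$ has no zero entry, this excludes only finitely many hyperplanes through the origin. For small $c>0$, the matrix

$$
uu^\top+cX
$$

is a probability distribution with both marginals $u$ and Delta matrix $cX$. It is stochastically relevant, since the conditional probabilities that the other agent sees signal $1$ are $u_1+cX_{i1}/u_i$ and $u_1+cX_{1j}/u_j$.

By (1), the advantage of truth-telling over $(F,G)$ in this world is $cL_S(X)$, where

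$$
L_S(X)=\langle X-F^\top XG,\;S\rangle .
$$

We have $L_S(D)=0$ for every $S$, which proves the first claim. If $S$ is strongly truthful in $P$, then $L_S(\Delta)>0$. Hence $L_S(D-\Delta)<0$, which proves the second. ∎

## 4. The other theorems of [1]

**Corollary 2 (impossibility; [1, §5.2]).** *There is an exchangeable world in which no multi-task mechanism is strongly truthful.*

*Proof.* The exchangeable world

$$
P=\frac1{36}\begin{pmatrix}2&3&1\\3&5&4\\1&4&13\end{pmatrix}
\qquad\text{has}\qquad
\Delta=\frac1{36}\begin{pmatrix}1&1&-2\\1&1&-2\\-2&-2&4\end{pmatrix}.
$$

Its signals are clustered, so Theorem 1(c) applies. In fact $P$ is itself an example. The first two rows of $\Delta$ are equal, so by (1) agent 1 can swap signals $1$ and $2$ at no cost under any $S$. ∎

**Corollary 3 (the Dasgupta–Ghosh mechanism; [7] for $n=2$, [1, §4] in general).** *If $\Delta_{ij}<0$ for all $i\ne j$, then $S=I$ is strongly truthful. For symmetric $\Delta$, the converse holds.*

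*Proof.* Under the hypothesis, the diagonal of $\Delta$ is positive and $\sigma=I$, so Theorem 1(b) applies. Conversely, let $\Delta$ be symmetric with $\Delta_{ij}\ge0$ for some $i\ne j$. If both agents report $i$ in place of $j$ and are otherwise truthful, they gain $2\Delta_{ij}\ge0$ with a non-permutation strategy. ∎

### The detail-free mechanism

The detail-free mechanism of [1, §5.3] splits the tasks into two halves. Give each half $N$ bonus tasks and $N$ penalty tasks per agent, for $6N$ tasks in all.

From the reports in one half, compute the empirical joint law $\hat P$ on the bonus tasks and the empirical marginals $\hat p,\hat q$ on the penalty tasks. Score the other half with

$$
\hat S=\operatorname{Sign}\hat\Delta,\qquad \hat\Delta=\hat P-\hat p\hat q^\top .
$$

In an exchangeable world one may take $\hat p=\hat q$, as [1] does. The proof below is unchanged.

The halves are independent. Conditional on one half, the expected payment per bonus task in the other is therefore $E_{\hat S}(F,G)$. As in [1], the guarantee concerns this quantity.

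**Theorem 4.** *Let $\epsilon>0$, $0<\delta<1$, and*

$$
N\ge 18\epsilon^{-2}\bigl(n^2\ln2+\ln(6/\delta)\bigr).
$$

*Whatever score matrices are learned, every profile earns at most $V$, and every profile containing an uninformed strategy earns $0$. With probability at least $1-\delta$, truth-telling earns at least $V-\epsilon$ in both halves.*

On this event no profile beats truth-telling by more than $\epsilon$. For $\epsilon<V$, truth-telling also strictly beats every uninformed profile. The same condition on $\epsilon$ is used in the last sentence of the proof in [1].

*Proof.* The first assertion is the proof of Theorem 1(a) with $T=F\hat SG^\top$.

Now let the agents be truthful, and let $\|\cdot\|_1$ denote the sum of the absolute values of the entries. Wherever $\hat S_{ij}\ne\sigma_{ij}$, exactly one of $\Delta_{ij}$ and $\hat\Delta_{ij}$ is positive, so $|\Delta_{ij}|\le|\Delta_{ij}-\hat\Delta_{ij}|$. By (2),

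$$
V-\langle\Delta,\hat S\rangle\le\|\Delta-\hat\Delta\|_1\le\|P-\hat P\|_1+\|p-\hat p\|_1+\|q-\hat q\|_1 .
$$

The last step uses $pq^\top-\hat p\hat q^\top=(p-\hat p)q^\top+\hat p(q-\hat q)^\top$.

Let $\hat\mu$ be the empirical law of at least $N$ independent samples from a law $\mu$ on at most $n^2$ points. Hoeffding's inequality [8] states that $\Pr[\hat\mu(A)-\mu(A)>t]\le e^{-2Nt^2}$ for each fixed set $A$ and each $t>0$. Since $\|\hat\mu-\mu\|_1=2\max_A(\hat\mu(A)-\mu(A))$, a union bound gives

$$
\Pr\bigl[\|\hat\mu-\mu\|_1>\epsilon/3\bigr]\le2^{n^2}e^{-N\epsilon^2/18}\le\delta/6 .
$$

Apply this to the three empirical laws in each half. ∎

This uses $O((n^2+\log(1/\delta))/\epsilon^2)$ tasks, compared with $O(n^3\log(1/\delta)/\epsilon^2)$ in [1]. The concentration step is the classical Bretagnolle–Huber–Carol argument. I claim no priority for the quadratic dependence on $n$, which as I recall also appears in the analysis of Agarwal, Mandal, Parkes and Shah [9].

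## 5. Two remarks on the strength of the statements

Neither remark is needed for the proofs above.

**The examples in [1].** The impossibility proof in [1] treats a family of three-signal worlds with $\Delta_{ij}>0$ for $i,j\le2$. Every three-signal world with this property can be handled as follows.

Adding to $S$ a function of only one report changes no expected payment. So we may assume that the third row and column of $S$ vanish. Choose $r,s\le2$ maximizing $S_{rs}$. Let the agents report $r$ and $s$, respectively, on signals $1$ and $2$, and report signal $3$ truthfully. They earn

$$
S_{rs}\sum_{i,j\le2}\Delta_{ij}\ \ge\ \sum_{i,j\le2}\Delta_{ij}S_{ij}=E_S(I,I).
$$

So $S$ is not strongly truthful.

**Maximality must refer to other worlds with the same signs.** The proof in [1] uses this meaning of maximality, and so does Theorem 1(c). One cannot replace the similar world in (c) by $P$ itself. Take a world whose Delta matrix is a positive multiple of

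$$
X=\begin{pmatrix}-2&3&-1\\3&-2&-1\\-1&-1&2\end{pmatrix}.
$$

Here $\sigma$ is the matrix of the transposition $(1\,2)$. The transpositions $(1\,3)$ and $(2\,3)$ are paired permutations, so CA is not strongly truthful.

Now use $S=\sigma+\eta X$ with small $\eta>0$. There are finitely many deterministic profiles, so the best ones under $S$ are among the ties of CA. These are pairs of permutations by the proof of (b), since $\sigma$ has no clustered signals. By Cauchy–Schwarz, the best such pairs are exactly those with $FXG^\top=X$. They include $(I,I)$, and inspection of $X$ shows that they all have $F=G$.

A mixed profile draws two deterministic strategies independently. If it is optimal, the two draws must always be the same permutation, so neither draw is random. Thus $S$ is strongly truthful in this particular world. By Theorem 1(c), it strictly rewards misreporting in a similar one.
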